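\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,stmaryrd,bbm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Dbl}{\mathsf{DblCat}}
\newcommand{\TwoCat}{\mathsf{2\text{-}Cat}}
\newcommand{\one}{\mathbbm 1}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\ih}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
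\newcommand{\hc}{\mathbin{|}}
\newcommand{\vc}{\mathbin{/}}

\begin{document}

\title{The biclosed monoidal products of double categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All biclosed monoidal structures on the category of double categories and double functors are determined. There are 24 in which the interchange squares obey a naturality axiom, and an explicitly parametrized proper class in which they obey none. Exactly nine are compatible with the gregarious model structure, and B\"ohm's Gray monoidal product is the only braided one among these. As a by-product, the category of 2-categories is seen to carry a proper class of symmetric closed monoidal structures.
\end{abstract}

\maketitle

\section*{Introduction}

A monoidal structure is \emph{biclosed} if tensoring with any object, on either side, has a right adjoint. By a theorem of Foltz, Kelly and Lair \cite{FKL}, the category of categories carries exactly two such structures, the Cartesian one and the so-called funny one. On the category $\TwoCat$ of 2-categories there are also the lax, oplax and pseudo versions of Gray's product \cite{Gray}. Bourke and Gurski \cite[Section 3]{BG} left open whether these five are all.

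On the category $\Dbl$ of double categories and double functors, B\"ohm \cite{Bohm} constructed a symmetric closed monoidal structure whose internal homs consist of double functors, horizontal and vertical pseudotransformations, and modifications. Femi\'c \cite{Femic} treated lax and oplax transformations. Moser, Sarazola and Verdugo \cite{MSV1,MSV2} related B\"ohm's product to model structures. The constructions in \cite{Bohm,Femic} start from a chosen notion of transformation, and it is remarked in \cite[Section 3]{Bohm} that no general principle dictates the choice. In this paper we find all possible choices.

They are described by \emph{systems} $D=(K,L,X,Y,\nu)$, defined in Section \ref{sec:systems}. The \emph{type} $K$ says how a horizontal 1-cell of the first factor commutes with a horizontal 1-cell of the second one. The type $L$ does the same for vertical 1-cells. The sets $X$ and $Y$ label the squares spanned by two 1-cells of different directions. Finally, $\nu\in\{0,1\}$ tells whether naturality with respect to squares is required. Each system has an associated product $\otimes_D$. We call $D$ \emph{admissible} if it belongs to one of the following classes.
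\begin{enumerate}[(I)]
\item $\nu=0$, the sets $X$ and $Y$ are empty, and $K,L$ are arbitrary.
\item $\nu=0$, the sets $X$ and $Y$ are not both empty, and neither $K$ nor $L$ is strict.
\item $\nu=1$, $|X|=|Y|=1$, and each of $K,L$ is strict, lax, oplax or pseudo.
\item $\nu=1$, $|X|,|Y|\leq 1$, the sets $X$ and $Y$ are not both empty, the pair $(K,L)$ is (strict, funny), (funny, strict) or (strict, strict), and $D$ is not in class (III).
\end{enumerate}
Up to isomorphism, class (III) has 16 members and class (IV) has 8. The Cartesian product and B\"ohm's product are the members of (III) with $K=L$ strict and with $K=L$ pseudo, respectively. The products built from lax and oplax transformations also belong to (III).

By an isomorphism of monoidal structures we mean a strong monoidal structure on the identity functor.

\begin{maintheorem}
For every admissible system $D$, the product $\otimes_D$ underlies a unique monoidal structure on $\Dbl$, and this structure is biclosed. Every biclosed monoidal structure on $\Dbl$ is isomorphic to one of these. The isomorphisms $\otimes_D\cong\otimes_{D'}$ correspond bijectively to the isomorphisms of systems $D\cong D'$.
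\end{maintheorem}

The products are constructed in Section \ref{sec:existence}, and their monoidality is proved in Section \ref{sec:coherence}. There we use maps of several variables, as in \cite{Gray,Femic}. Section \ref{sec:uniqueness} shows that there are no other structures. Its first steps adapt the cocategory method of \cite{FKL}, as presented in \cite[Section 2]{BG}, and Lemma \ref{lem:K} contains a two-object analogue of Bergman's description of the representable endofunctors of the category of monoids \cite[Chapter 10]{Bergman}. The remaining steps exploit associativity. In Section \ref{sec:applications} we draw three consequences.
\begin{itemize}
\item The braidings and symmetries of all these structures are determined.
\item The question of Bourke and Gurski has a negative answer: $\TwoCat$ carries a proper class of symmetric closed monoidal structures. (We do not classify the structures on $\TwoCat$.)
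\item B\"ohm's product is the only braided biclosed structure which makes the gregarious model category of double categories a monoidal model category.
\end{itemize}

\section{Existence}\label{sec:existence}

In this section we associate to every system, admissible or not, a functor $\otimes_D$ which has a unit and internal homs on both sides.

\subsection{The category of double categories}\label{sec:dbl}

Double categories and double functors are strict, and 2-cells are called squares. Cells are composed in diagrammatic order. Thus $fg$ is the 1-cell $f$ followed by $g$, the square $\alpha\hc\beta$ has $\alpha$ to the left of $\beta$, and $\alpha\vc\beta$ has $\alpha$ above $\beta$. In such composites a 1-cell stands for its identity square. A square is \emph{globular} if its vertical sides are identities. We regard 2-categories as double categories with only identity vertical 1-cells. They form a coreflective subcategory.

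Let $\one$, $\bH$, $\bV$ and $\bG=\bH\times\bV$ be freely generated by an object, a horizontal 1-cell $h:0\to1$, a vertical 1-cell $v:0\to 1$, and a square $\tau$, respectively. We identify the cells of $\bA$ with the double functors from these four double categories to $\bA$.

The category $\Dbl$ is locally finitely presentable \cite[Theorem 4.1]{FPP}. A colimit in it is generated under composition by the cells of the diagram. Every double category is an iterated colimit of copies of $\one,\bH,\bV,\bG$. Indeed, it is a colimit of rectangular grids, because the bisimplicial nerve is fully faithful, and grids are glued from these four.

The identity functor of $\Dbl$ has no natural endomorphism other than the identity. For the component at $\bG$ fixes the objects by naturality, so it is the identity, and every cell lies in the image of a double functor out of $\bG$.

By a \emph{product} we mean a functor $\otimes:\Dbl\times\Dbl\to\Dbl$ which preserves colimits in each variable and admits natural isomorphisms $\one\otimes\bA\cong\bA\cong\bA\otimes\one$. These isomorphisms are unique by the previous paragraph, and we treat them as identities. A product comes with projections to $\bA$ and $\bB$ from $\bA\otimes\bB$. It also comes with double functors $(a,-):\bB\to\bA\otimes\bB$ and $(-,b):\bA\to\bA\otimes\bB$, for all objects $a$ of $\bA$ and $b$ of $\bB$.

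\subsection{Types and systems}\label{sec:systems}

\begin{definition}
A \emph{non-strict type} consists of a set $P=P^+\sqcup P^-$ and a relation $R\subseteq(P^+\times P^-)\cup(P^-\times P^+)$ such that $pRq$ and $qRr$ imply $p=r$. Its category $K$ has two objects $0,1$. It is generated by arrows $p:0\to1$ for $p\in P^+$ and $q:1\to0$ for $q\in P^-$, subject to $pq=1$ whenever $pRq$.

There is one further type, the \emph{strict} one. Its category is terminal, so that $0=1$, and $P=P^+$ consists of the identity arrow.
\end{definition}

We denote a type by its category $K$, and write $P_K$ for $P$. The condition on $R$ says that the rewriting rules $pq\to1$ are confluent. So the arrows of a non-strict type are the reduced words in its generators. Four non-strict types have names:
\begin{itemize}
\item \emph{funny}: $P$ is empty;
\item \emph{lax} and \emph{oplax}: $P$ has a single element, which lies in $P^+$ and in $P^-$, respectively;
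\item \emph{pseudo}: $P$ consists of two mutually inverse arrows.
\end{itemize}

\begin{definition}
A \emph{system} $D=(K,L,X,Y,\nu)$ consists of types $K,L$, sets $X,Y$ and a number $\nu\in\{0,1\}$. An isomorphism of systems with the same $\nu$ consists of bijections between their sets $P_K^\pm$, $P_L^\pm$, $X$ and $Y$, preserving strictness and the relations $R$.
\end{definition}

Two symmetries will be used throughout. \emph{Transposition} exchanges the horizontal and vertical directions, $K$ with $L$, and $X$ with $Y$. \emph{Reversal} exchanges the two factors of a product, $X$ with $Y$, and the objects $0$ and $1$ in both $K$ and $L$. The classes (I)--(IV) are stable under both.

\subsection{Bimorphisms}

A \emph{$D$-bimorphism} $(\bA,\bB)\to\bC$ consists of the following data.
\begin{itemize}
\item Double functors $(a,-):\bB\to\bC$ and $(-,b):\bA\to\bC$ for all objects $a,b$, agreeing on objects. For 1-cells $f:a\to a'$ and $g:b\to b'$ of the same direction we put
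\[
\pa fg_0=(f,b)(a',g),\qquad \pa fg_1=(a,g)(f,b').
\]
\item For horizontal $f$ and $g$, a functor $k\mapsto k(f,g)$ from $K$ to the category of horizontal 1-cells $(a,b)\to(a',b')$ and globular squares, sending $i$ to $\pa fg_i$. For strict $K$ this just means $\pa fg_0=\pa fg_1$.
\item For $x\in X$, horizontal $f:a\to a'$ and vertical $w:b\to b'$, a square $x(f,w)$ with top $(f,b)$, bottom $(f,b')$, left side $(a,w)$ and right side $(a',w)$.
\item The transposes of the last two items: squares $l(u,w)$ for arrows $l$ of $L$ and vertical $u,w$, and squares $y(u,g)$ for $y\in Y$, vertical $u$ and horizontal $g$.
\end{itemize}
The squares in the last three items are the \emph{interchange squares}. They are subject to the following axioms.

\emph{Functoriality.} An interchange square is an identity if either argument is. Moreover,
\begin{equation}\label{eq:fun}
\begin{aligned}
x(ff',w)&=x(f,w)\hc x(f',w),\\
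x(f,ww')&=x(f,w)\vc x(f,w'),\\
p(ff',g)&=\bigl[(f,b)\hc p(f',g)\bigr]\vc\bigl[p(f,g)\hc(f',b')\bigr],\\
p(f,gg')&=\bigl[p(f,g)\hc(a',g')\bigr]\vc\bigl[(a,g)\hc p(f,g')\bigr]
\end{aligned}
\end{equation}
for $x\in X$ and $p\in P_K^+$. For $p\in P_K^-$ the two brackets occur in the opposite order. The transposed equations hold for $Y$ and $L$.

\emph{Naturality, required only if $\nu=1$.} Let $\beta$ be a square of $\bB$ with top $g$, bottom $\tilde g$, left side $w$ and right side $\tilde w$. For horizontal $f:a\to a'$ put
\[
x_0(f,\beta)=x(f,w)\hc(a',\beta),\qquad x_1(f,\beta)=(a,\beta)\hc x(f,\tilde w).
\]
For all $x\in X$ and all $k:i\to j$ in $P_K$ we require
\begin{equation}\tag{HG}
k(f,g)\vc x_j(f,\beta)=x_i(f,\beta)\vc k(f,\tilde g).
\end{equation}
(For strict $K$ read $i=0$, $j=1$.) We also require the three images of this axiom under the symmetries. Two of them concern a square $\alpha$ of $\bA$ with top $f$, bottom $\tilde f$, left side $u$ and right side $\tilde u$. With
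\begin{align*}
y_0(\alpha,g)&=(\alpha,b)\hc y(\tilde u,g),& y_1(\alpha,g)&=y(u,g)\hc(\alpha,b'),\\
x_0(\alpha,w)&=(\alpha,b)\vc x(\tilde f,w),& x_1(\alpha,w)&=x(f,w)\vc(\alpha,b'),
\end{align*}
they read, for $k:i\to j$ in $P_K$ and $l:i\to j$ in $P_L$,
\begin{gather}
k(f,g)\vc y_j(\alpha,g)=y_i(\alpha,g)\vc k(\tilde f,g),\tag{GH}\\
l(u,w)\hc x_j(\alpha,w)=x_i(\alpha,w)\hc l(\tilde u,w).\tag{GV}
\end{gather}
The last one, (VG), is the transpose of (HG). All four hold automatically when the 1-cell, or the square, is an identity.

Read as generators and relations, these data and axioms present a double category $\bA\otimes_D\bB$. Double functors out of it are the $D$-bimorphisms.

\subsection{The internal homs}

\begin{proposition}
For every system $D$, the functor $\otimes_D$ is a product, and $-\otimes_D\bB$ and $\bA\otimes_D-$ have right adjoints.
\end{proposition}

\begin{proof}
A bimorphism $(\one,\bB)\to\bC$ is just a double functor, and likewise on the other side. So $\one$ is a unit.

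Let the objects, horizontal 1-cells, vertical 1-cells and squares of $\ih\bB\bC$ be the bimorphisms to $\bC$ from $(\one,\bB)$, $(\bH,\bB)$, $(\bV,\bB)$ and $(\bG,\bB)$. Compose their components at the objects of $\bB$ in $\bC$. Compose their interchange squares by the functoriality formulae in the first variable.

We check that the composites are bimorphisms. If $pRq$, then in $p(ff',g)\vc q(ff',g)$ the inner two factors cancel, and then the outer two. Functoriality in the second variable compares two pastings of the same $2\times2$ array, and these agree by the middle four interchange law. Axiom (HG) for $ff'$ follows by applying it to $f$ and to $f'$ in turn. In the same way we get (GH) for $\alpha\hc\alpha'$. For $\alpha\vc\alpha'$ it follows from $y_i(\alpha\vc\alpha',g)=y_i(\alpha,g)\vc y_i(\alpha',g)$. The remaining axioms are transposes of these. The double category laws are inherited from $\bC$.

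A double functor $\bA\to\ih\bB\bC$ is now literally a bimorphism $(\bA,\bB)\to\bC$. This gives one right adjoint, and reversal gives the other.
\end{proof}

For a commutative monoid $M$, let $\mathsf B^2M$ be the double category with one object, only identity 1-cells, and $M$ as its set of squares. If $\nu=0$ and $b$ is an object of $\bB$, there is a double functor
\begin{equation}\label{eq:count}
\bG\otimes_D\bB\longrightarrow\mathsf B^2\mathbb N
\end{equation}
sending $(\tau,b)$ to $1$ and all other generating squares to $0$. We say that it \emph{counts} $(\tau,b)$.

\section{Coherence}\label{sec:coherence}

In this section $D$ is admissible, and we show that $\otimes=\otimes_D$ is monoidal.

\subsection{The associativity natural isomorphism}\label{sec:assoc}

A \emph{triple} $(\bA_1,\bA_2,\bA_3)\to\bC$ consists of bimorphisms $(\bA_m,\bA_n)\to\bC$ for $m<n$, one for each object of the remaining double category, which agree on the double functors of a single variable.

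A double functor $(\bA_1\otimes\bA_2)\otimes\bA_3\to\bC$ is a bimorphism $(\bA_1,\bA_2)\to\ih{\bA_3}\bC$. Its double functors of one variable give the bimorphisms with indices $13$ and $23$. Its components at the objects of $\bA_3$ give those with index $12$. Parallel squares of $\ih{\bA_3}\bC$ are equal if their components are. So such a double functor is a triple satisfying two conditions.
\begin{enumerate}[(C1)]
\item If $\nu=1$, the interchange squares with index $12$ satisfy (GH) and (GV) with respect to the 1-cells of $\bA_3$.
\item If $e_1,e_2$ are 1-cells of the same direction, and the type of that direction is strict, then $\pa{e_1}{e_2}_0$ and $\pa{e_1}{e_2}_1$ have the same interchange squares with every 1-cell of $\bA_3$.
\end{enumerate}
This description is valid for any system. The other bracketing is described by the reversed conditions. We claim that for admissible $D$ they single out the same triples.

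In classes (I) and (II) all conditions are void. Indeed, if a type is strict then $X=Y=\emptyset$, so (C2) only compares identity squares.

In classes (III) and (IV), fix 1-cells $e_n$ of $\bA_n$ for $n=1,2,3$. Let $S_{mn}$ be the set which labels the interchange squares of $e_m$ and $e_n$. It is $P_K$, $P_L$, $X$ or $Y$, according to their directions. For a pseudo type, the equations involving one generator are equivalent to those involving its inverse. So we may suppose that each $S_{mn}$ has at most one element.

If some $S_{mn}$ is empty, then (C1) and (C2) say nothing about $e_1,e_2,e_3$. Otherwise they impose exactly one equation:
\begin{itemize}
\item If $e_1,e_2$ have different directions, it comes from (C1). The labels needed for the relevant naturality axiom are those in $S_{13}$ and $S_{23}$.
\item If they have the same direction and its type is strict, it comes from (C2).
\item In the remaining case $D$ is in class (III). Then all labels exist, and the equation comes from (C1).
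\end{itemize}
By reversal the same holds for the other bracketing.

It remains to compare the two equations. Up to the symmetries there are three cases. We indicate the arguments of an interchange square by indices, omit whiskering, and take $k:0\to1$. (For $k:1\to0$ the equations are read in the opposite vertical order.) Expanding by \eqref{eq:fun}, we obtain the following.
\[
\begin{array}{c|c}
\text{directions of }e_1,e_2,e_3&\text{equation}\\ \hline
\text{hor., hor., hor.}&k_{12}\vc k_{13}\vc k_{23}=k_{23}\vc k_{13}\vc k_{12}\\
\text{hor., hor., vert.}&k_{12}\vc(x_{23}\hc x_{13})=(x_{13}\hc x_{23})\vc k_{12}\\
\text{hor., vert., hor.}&k_{13}\vc(y_{23}\hc x_{12})=(x_{12}\hc y_{23})\vc k_{13}
\end{array}
\]
For the left bracketing, these are (GH) at $\alpha=k_{12}$, (GV) at $\alpha=k_{12}$, and (GH) at $\alpha=x_{12}$. For strict $K$ the first one is trivial and the second one is (C2). For the right bracketing, the same three equations are (HG) at $\beta=k_{23}$, at $\beta=x_{23}$ and at $\beta=y_{23}$. This proves the claim.

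By Yoneda's lemma we obtain a natural isomorphism
\[
(\bA_1\otimes\bA_2)\otimes\bA_3\cong\bA_1\otimes(\bA_2\otimes\bA_3),
\]
which is the identity whenever one of the variables is $\one$.

\subsection{The pentagon and triangle conditions}

\begin{lemma}\label{lem:epi}
A double functor out of a $\otimes_D$-product of three or four factors, bracketed in any way, is determined by the restrictions in which one factor is replaced by one of its objects.
\end{lemma}

\begin{proof}
For three factors, these restrictions form the associated triple. A product of four factors is a product of three, one of which is itself a product. The objects of that factor are pairs of objects, so the first case applies.
\end{proof}

The triangle condition holds by the last sentence of Section \ref{sec:assoc}. For the same reason the pentagon commutes when one of its variables is $\one$. By naturality and Lemma \ref{lem:epi} it always commutes. Hence $\otimes_D$ is a biclosed monoidal structure.

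In any monoidal category the associator is determined by the unit constraints when one variable is the unit. Therefore Lemma \ref{lem:epi} also shows the following.

\begin{lemma}\label{lem:auto}
Any natural transformation from $\otimes_D$ to a monoidal product with unit $\one$ is compatible with the unit and associativity constraints. In particular, the monoidal structure on $\otimes_D$ is unique.\qed
\end{lemma}

\section{Uniqueness}\label{sec:uniqueness}

Now let $\otimes$ be an arbitrary biclosed monoidal structure on $\Dbl$. We extract a system from it, prove that the system is admissible, and identify $\otimes$ with the associated product. Every statement may be transposed and reversed.

\subsection{The monoidal unit}

Every endomorphism of the unit $\mathbb I$ is the component at $\mathbb I$ of a natural endomorphism of the identity functor. So it is the identity, by Section \ref{sec:dbl}. Since tensoring preserves the empty double category, $\mathbb I$ is not empty. Thus it has a constant endomorphism, and $\mathbb I\cong\one$. So $\otimes$ is a product in the sense of Section \ref{sec:dbl}.

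\subsection{Faces}

The \emph{faces} of $\bH$ and $\bV$ are their two objects, and those of $\bG$ are its four sides. For $\bP,\bQ\in\{\one,\bH,\bV,\bG\}$, the faces of $\bP\otimes\bQ$ are the double categories $\bP'\otimes\bQ$ and $\bP\otimes\bQ'$, where $\bP'$ and $\bQ'$ are faces. Their inclusions are split monomorphisms.

Choose a direction in which $\bP\neq\one$ is non-trivial. Let $\bP_2$ consist of two copies of $\bP$ glued one after the other in that direction. Let $\delta:\bP\to\bP_2$ pick out their composite. For $n=1,2$, let $\sigma_n:\bP_2\to\bP$ collapse the $n$th copy onto a face and be the identity on the other copy. Then $\sigma_n\delta=1$. Moreover, $\bP_2\otimes\bQ$ is a pushout of two copies of $\bP\otimes\bQ$, so it is generated by their cells.

\begin{lemma}\label{lem:faces}
The following hold for every product, and all $\bP,\bQ\in\{\bH,\bV,\bG\}$.
\begin{enumerate}[(a)]
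\item A cell of $\bP\otimes\bQ$ whose projection to $\bP$ lies in a face $\bP'$ belongs to $\bP'\otimes\bQ$.
\item Every 1-cell of $\bP\otimes\bQ$ is a composite of 1-cells in faces.
\item Every square of $\bG\otimes\bQ$ is a composite of squares in faces.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Double $\bP$ in the direction transverse to $\bP'$. Say that $\bP'$ is the initial face, the other case being symmetric. For the given cell $c$, write $(\delta\otimes1)c$ as a composite of cells from the two copies. It lies over the initial face of $\bP_2$, and hence so does each factor. So all factors come from the first copy. Applying $\sigma_1\otimes1$ shows that $c$ belongs to $\bP'\otimes\bQ$.

(b), (c) By (a), we may assume that the cell $c$ lies over the generating cell $\gamma$ of $\bP$, which is $h$ or $v$ in (b), and $\tau$ in (c). Write $(1\otimes\delta)c$ as a composite of cells from the two copies in $\bP\otimes\bQ_2$. Since $\gamma$ has only trivial factorizations, exactly one factor lies over $\gamma$, and the others lie over faces of $\bP$. Apply the map $1\otimes\sigma_n$ which collapses the copy containing that factor. This expresses $c$ as a composite in which that factor lies in a face $\bP\otimes\bQ'$. The other factors lie in faces by (a).
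\end{proof}

\subsection{The sets $X$ and $Y$}

Let $X$ be the set of squares of $\bH\otimes\bV$ lying over the square $\tau$ of $\bH\times\bV$. By Lemma \ref{lem:faces}(a), all other cells lie on the boundary. For $x\in X$, the square $(\delta\otimes1)x$ of $\bH_2\otimes\bV$ has the form $x'\hc x''$, with one factor from each copy. Applying $\sigma_1\otimes 1$ and $\sigma_2\otimes 1$ gives $x'=x''=x$. The same holds vertically. So the squares $x(f,w):=(f\otimes w)(x)$ of $\bA\otimes\bB$ satisfy the functoriality axiom. The set $Y$ is obtained from $\bV\otimes\bH$ in the same way.

\subsection{The types $K$ and $L$}

By Lemma \ref{lem:faces}, $\bH\otimes\bH$ is a 2-category with four objects. It consists of its boundary and of the hom-category $K$ from $(0,0)$ to $(1,1)$. The objects of $K$ are $0=\pa hh_0$ and $1=\pa hh_1$, which may coincide. For an arrow $k$ of $K$, put $k(f,g):=(f\otimes g)(k)$.

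Let $\vee$ denote the gluing of the last object of one category to the first object of the next one. The hom-category between the extreme corners is $K\vee K$ in $\bH_2\otimes\bH$ and in $\bH\otimes\bH_2$. It is $K\vee K\vee K$ in a strip of three copies, and $K\vee(K\times K)\vee K$ in $\bH_2\otimes\bH_2$. Indeed, the 2-categories with these hom-categories and the evident compositions have the universal properties of the respective colimits. In the last one, the factor $K\times K$ comes from the two copies which are composable horizontally.

Thus $\delta\otimes1$ and $1\otimes\delta$ induce coassociative functors $\Delta_1,\Delta_2:K\to K\vee K$ preserving the end objects. They are counital: collapsing either copy of $K$ turns them into the identity functor.

We shall test associativity on the cubes $\bH\otimes\bH\otimes\bQ$, for $\bQ\in\{\bH,\bV\}$. Denote the generating 1-cells of the three factors by $e_1,e_2,e_3$. The six faces are called the $12$-, $13$- and $23$-faces \emph{at} $0$ or $1$, according to the remaining coordinate. The associator preserves them. Let
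\[
\mu:\bH\otimes\bH\longrightarrow\bH\times\bH\longrightarrow\bH
\]
be given on objects by the minimum or by the maximum. For the minimum, $\mu\otimes1$ restricts to the identity of $\bH\otimes\bQ$ on the $13$-face at $1$ and on the $23$-face at $1$. It sends all squares of the other four faces to identities. For the maximum the same holds with $0$ in place of $1$. For $\bQ=\bH$, counitality of $\Delta_2$ therefore gives
\begin{equation}\label{eq:mu}
(\mu\otimes1)\,k\bigl(e_1,\pa{e_2}{e_3}_i\bigr)=
\begin{cases}
k&\text{if }(\mu,i)=(\min,0)\text{ or }(\max,1),\\
\text{an identity}&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:K}
The category $K$ is the category of a type, and the squares $k(f,g)$ satisfy the functoriality axiom. In the non-strict case the generators are determined by $\Delta_1$.
\end{lemma}

\begin{proof}
If the objects $0$ and $1$ coincide, then $\pa{e_2}{e_3}_0=\pa{e_2}{e_3}_1$. By \eqref{eq:mu}, every $k$ is then an identity, and $K$ is strict. Assume from now on that they differ.

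\emph{The two comultiplications agree.} Consider the functor $K\to K\vee(K\times K)\vee K$ induced by $\delta\otimes\delta$, followed by the collapse of $K\times K$. Writing $\delta\otimes\delta$ as $(1\otimes\delta)(\delta\otimes1)$ and using counitality of $\Delta_2$, we see that this composite is $\Delta_1$. The other factorization shows that it is $\Delta_2$. We denote it by $\Delta$.

\emph{Generators.} An arrow of $K\vee K$ is uniquely a composable word of non-identity \emph{letters}, taken alternately from the two copies. We mark the copies by $'$ and $''$. By counitality, the letters of $\Delta k$ from either copy compose to $k$. In particular both copies occur if $k\neq1$. Call $p:0\to1$ \emph{primitive} if $\Delta p=p'p''$, and call $q:1\to0$ primitive if $\Delta q=q''q'$.

Count the letters from the first copy in $(\Delta\vee1)\Delta k=(1\vee\Delta)\Delta k$. No cancellation occurs on either side. On the right we find one for each first-copy letter $z$ of $\Delta k$. On the left, each such $z$ contributes all first-copy letters of $\Delta z$, of which there is at least one. So $\Delta z$ has exactly one first-copy letter. Symmetrically, if $z$ is a second-copy letter of some $\Delta k$, then $\Delta z$ has exactly one second-copy letter.

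If a letter $z$ of either kind joins different objects, then $\Delta z$ begins and ends in different copies. So it has length two, and $z$ is primitive. If a first-copy letter $z$ is an endomorphism, then $\Delta z$ begins and ends in the same copy. So $\Delta z=q''z'p''$ with $q:1\to0$ and $p:0\to1$. Here $q$ and $p$ are primitive by the previous case, and $z=qp$. Since every $k$ is the composite of the first-copy letters of $\Delta k$, the primitives generate $K$.

\emph{Relations.} Let $p_1,\dots,p_n$ be composable primitives with $n\geq 1$ and all $p_mp_{m+1}\neq1$. The letters of $\Delta(p_1\cdots p_n)$ are
\[
p_1,\quad p_1p_2,\quad p_2p_3,\quad\dots,\quad p_{n-1}p_n,\quad p_n .
\]
The case $n=2$ shows that $p_mp_{m+1}$ determines $p_m$ and $p_{m+1}$. Hence $p_1\cdots p_n$ is not an identity, and it determines the sequence $p_1,\dots,p_n$. So $K$ is presented by the primitives and the valid equations $pq=1$. These form a type, since $pq=1$ and $qr=1$ imply $p=r$. Primitivity is exactly \eqref{eq:fun}. The same list of letters shows that, for any non-strict type, the generators are the only primitives.
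\end{proof}

The type $L$ is obtained from $\bV\otimes\bV$ by transposition.

\subsection{The naturality axioms}

Let $\otimes_0$ be the product associated to $(K,L,X,Y,0)$. The above interchange squares define a natural transformation $\theta:\otimes_0\to\otimes$. It is invertible at $(\bP,\bQ)$ for $\bP,\bQ\in\{\one,\bH,\bV\}$.

Consider $\bH\otimes\bG$. By Lemma \ref{lem:faces}(a), all of its cells lie in faces, except for the squares over the square $(h,\tau)$ of $\bH\times\bG$. We call these the \emph{inner} squares. The square $(h,\tau)$ has four non-trivial binary factorizations. The two horizontal ones have one factor over a vertical side of $\bG$, and the other one equal to $(1,\tau)$ or $(0,\tau)$. The two vertical ones split off a factor over the top or the bottom of $\bG$. By Lemma \ref{lem:faces}(c) and induction, every inner square therefore has the form
\begin{equation}\label{eq:inner}
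k\vc x_i(h,\tau)\vc\tilde k,\qquad x\in X,\quad i\in\{0,1\}.
\end{equation}
Here $k$ and $\tilde k$ are arrows of $K$, placed on the faces over the top and the bottom of $\bG$.

It follows that $\bH\otimes\bG$ is the quotient of $\bH\otimes_0\bG$ by some equations between expressions \eqref{eq:inner}. The projection $\bG\to\bV$ shows that both sides of such an equation involve the same $x$. We call the equation \emph{mixed} if its two sides have different indices $i$. We call $\bH\otimes\bG$ \emph{mixed} if some mixed equation holds in it. The same terms apply to $\bG\otimes\bH$, $\bG\otimes\bV$ and $\bV\otimes\bG$.

\begin{proposition}\label{prop:mixed}
\leavevmode
\begin{enumerate}[(a)]
\item If $\bH\otimes\bG$ is mixed, then $P_K\neq\emptyset$ and $|X|=1$.
\item $\bH\otimes\bG$ is mixed if and only if $P_K$ and $X$ are non-empty and
\begin{equation}\label{eq:cond}
K\text{ is strict, or }\bG\otimes\bV\text{ is mixed.}
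\end{equation}
\item If $\bH\otimes\bG$ is mixed, it is the quotient of $\bH\otimes_0\bG$ by \textup{(HG)}. Otherwise $\theta_{\bH,\bG}$ is invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $K$ is funny, the two sides of a mixed equation would have different tops. So $P_K\neq\emptyset$. Let a mixed equation involve $x$, and let $\bar x\in X$ be arbitrary. Apply
\[
\bH\otimes\bG\xrightarrow{\ 1\otimes\bar x\ }\bH\otimes(\bH\otimes\bV)\cong(\bH\otimes\bH)\otimes\bV\xrightarrow{\ \mu\otimes1\ }\bH\otimes\bV
\]
with $\mu=\min$. The arrows of $K$ go to identities. The square $x_0(h,\tau)$ goes to $x_{13}\hc\bar x_{23}$, on the faces at $0$ and $1$ respectively, and then to $\bar x$. The square $x_1(h,\tau)$ goes to $\bar x_{23}\hc x_{13}$, on the faces at $0$ and $1$ respectively, and then to $x$. Hence $\bar x=x$.

(b), (c) If $X=\emptyset$, there are no inner squares and nothing to prove. So fix $\bar x\in X$.

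We first describe the double functors $(\bH\otimes\bH)\otimes\bV\to\bC$. Let $\ih\bV-$ and $\ih\bV-_0$ be the right adjoints of $-\otimes\bV$ and $-\otimes_0\bV$. Then $\ih\bV\bC$ is a double subcategory of $\ih\bV\bC_0$ with the same objects and 1-cells. Its squares are those satisfying the equations valid in $\bG\otimes\bV$. Every square $\alpha$ of $\bH\otimes\bH$ is globular, so the arrows of $L$ in these equations evaluate at $\alpha$ to identities. Hence a non-mixed equation becomes a tautology, and a mixed one becomes $x_0(\alpha,v)=x_1(\alpha,v)$. If a mixed equation exists, then $x$ is the only element of $X$, by the symmetric form of (a).

Put $s_0=x_{13}\hc x_{23}$ and $s_1=x_{23}\hc x_{13}$. Taking (C2) into account, we conclude the following. A double functor $(\bH\otimes\bH)\otimes\bV\to\bC$ is a family of double functors on the six faces, agreeing on the edges. If \eqref{eq:cond} fails, there is no further condition. If it holds, the only conditions are
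\begin{equation}\label{eq:cube}
k_{12}\vc s_j=s_i\vc k_{12}\qquad\text{for all }x\in X\text{ and all }k:i\to j\text{ in }P_K.
\end{equation}

The projection $\pi:\bH\otimes\bV\to\bG$ is a retraction of $\bar x:\bG\to\bH\otimes\bV$. The double functor $1\otimes\pi:\bH\otimes\bH\otimes\bV\to\bH\otimes\bG$ sends $s_i$ to $x_i(h,\tau)$. So it sends \eqref{eq:cube} to (HG).

Let $\bW$ be the quotient of $\bH\otimes_0\bG$ by (HG) if \eqref{eq:cond} holds, and let it be $\bH\otimes_0\bG$ otherwise. By the previous paragraph, $\theta$ induces a double functor $\bW\to\bH\otimes\bG$, which is surjective on all cells. By our description of the cube, the restrictions of $1\otimes\pi$ to the six faces also define a double functor $\psi:\bH\otimes\bH\otimes\bV\to\bW$. The composite
\[
\bW\longrightarrow\bH\otimes\bG\xrightarrow{\ 1\otimes\bar x\ }\bH\otimes\bH\otimes\bV\xrightarrow{\ \psi\ }\bW
\]
fixes the generators. Therefore $\bW\cong\bH\otimes\bG$.

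If \eqref{eq:cond} holds and $P_K\neq\emptyset$, then (HG) is a mixed equation. Otherwise $\bW=\bH\otimes_0\bG$. This is not mixed, because the reversed form of \eqref{eq:count}, counting $(0,\tau)$, takes the value $i$ on \eqref{eq:inner}.
\end{proof}

\begin{proposition}\label{prop:YB}
If $\bH\otimes\bG$ is mixed and $K$ is not strict, then $K$ is lax, oplax or pseudo, and $\bG\otimes\bH$ is mixed.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:mixed}, (HG) holds for $\otimes$, and $P_K$ and $X$ are non-empty. Take $k:i\to j$ and $n:i'\to j'$ in $P_K$. In $\bH\otimes(\bH\otimes\bH)$, axiom (HG) at the globular square $\beta=n(e_2,e_3)$ reads
\begin{equation}\label{eq:YB}
k\bigl(e_1,\pa{e_2}{e_3}_{i'}\bigr)\vc n_j=n_i\vc k\bigl(e_1,\pa{e_2}{e_3}_{j'}\bigr).
\end{equation}
Here $n_0$ is $n$ on the $23$-face at $1$, and $n_1$ is $n$ on the $23$-face at $0$, both whiskered by $e_1$.

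Apply $\mu\otimes1$ and use \eqref{eq:mu}. For the minimum, $n_0$ goes to $n$ and $n_1$ to an identity. For the maximum it is the other way round. If $k$ and $n$ are parallel, we obtain $k=n$. If $k\in P_K^+$ and $n\in P_K^-$, the minimum gives $nk=1$ and the maximum gives $kn=1$. So $K$ is lax, oplax or pseudo.

Suppose that $\bG\otimes\bH$ is not mixed. By Proposition \ref{prop:mixed}(c), $\theta$ is invertible at $(\bP,\bH)$ for all $\bP\in\{\one,\bH,\bV,\bG\}$, hence at $(\bA,\bH)$ for all $\bA$. As $K$ is not strict, Section \ref{sec:assoc} shows that a double functor out of $(\bH\otimes\bH)\otimes\bH$ is an arbitrary compatible family on the six faces. Define one with values in $\mathsf B^2\mathbb Z$ as follows. On the $23$-face at $0$, it sends the elements of $P_K^\pm$ to $\pm1$. On the other faces it is zero. It turns \eqref{eq:YB} into $\pm1=0$, a contradiction.
\end{proof}

\subsection{Admissibility}\label{sec:adm}

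Put $\nu=1$ if at least one of $\bH\otimes\bG$, $\bG\otimes\bH$, $\bG\otimes\bV$, $\bV\otimes\bG$ is mixed, and $\nu=0$ otherwise. Let $D=(K,L,X,Y,\nu)$. We use Propositions \ref{prop:mixed} and \ref{prop:YB} in all their symmetric forms. In particular, the four forms of Proposition \ref{prop:mixed}(b) are as follows.
\[
\begin{array}{c|c|c}
\text{mixed}&\text{iff these are non-empty}&\text{and}\\ \hline
\bH\otimes\bG&P_K,\ X&K\text{ is strict or }\bG\otimes\bV\text{ is mixed}\\
\bG\otimes\bV&P_L,\ X&L\text{ is strict or }\bH\otimes\bG\text{ is mixed}\\
\bG\otimes\bH&P_K,\ Y&K\text{ is strict or }\bV\otimes\bG\text{ is mixed}\\
\bV\otimes\bG&P_L,\ Y&L\text{ is strict or }\bG\otimes\bH\text{ is mixed}
\end{array}
\]

If $\nu=0$ and one of the types is strict, the table forces $X=Y=\emptyset$. So for $\nu=0$ the system is in class (I) or (II).

If $\nu=1$, we may assume by symmetry that $\bH\otimes\bG$ is mixed. Then $|X|=1$, and there are three cases.
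\begin{itemize}
\item \emph{$K$ is not strict.} Then $\bG\otimes\bH$ is mixed by Proposition \ref{prop:YB}. By the table, so are $\bG\otimes\bV$ and $\bV\otimes\bG$. Thus $|Y|=1$. By Proposition \ref{prop:YB}, each type is strict, lax, oplax or pseudo. So $D$ is in class (III).
\item \emph{$K$ is strict, and $L$ is neither strict nor funny.} Then $\bG\otimes\bV$ is mixed by the table, and the first case applies by symmetry.
\item \emph{$K$ is strict, and $L$ is strict or funny.} If $Y\neq\emptyset$, then $\bG\otimes\bH$ is mixed, so $|Y|=1$. Thus $D$ is in class (III) or (IV).
\end{itemize}
Hence $D$ is admissible. Moreover, in each of the three cases, every row of the table whose two sets are non-empty is mixed. So if $\nu=1$, then $\otimes$ satisfies all four naturality axioms.

\subsection{Proof of the Theorem}

The first assertion was proved in Sections \ref{sec:existence} and \ref{sec:coherence}.

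For the second one, let $D$ be the system of Section \ref{sec:adm}. Then $\theta$ induces a natural transformation $\bar\theta:\otimes_D\to\otimes$. By Proposition \ref{prop:mixed}(c), it is invertible at all pairs from $\{\one,\bH,\bV,\bG\}$, except possibly at $(\bG,\bG)$. Since both products preserve colimits, it is invertible whenever one argument is $\bH$ or $\bV$.

Suppose that $X\neq\emptyset$. The comparison $\bH\otimes_D(\bV\otimes_D\bG)\to\bH\otimes(\bV\otimes\bG)$ is invertible. By Lemma \ref{lem:auto}, so is $(\bH\otimes_D\bV)\otimes_D\bG\to(\bH\otimes\bV)\otimes\bG$. As $\bG$ is a retract of $\bH\otimes_D\bV\cong\bH\otimes\bV$, the component $\bar\theta_{\bG,\bG}$ is a retract of an isomorphism. So it is invertible. The case $Y\neq\emptyset$ is symmetric.

If $X=Y=\emptyset$, then neither product of $\bG$ with itself has a square over $(\tau,\tau)$. For the projections $\bG\to\bH$ and $\bG\to\bV$ would send it to an element of $X$. By Lemma \ref{lem:faces}(a), all other cells lie in faces, where $\bar\theta$ is invertible. So $\bar\theta_{\bG,\bG}$ is invertible in this case too.

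Consequently $\bar\theta$ is invertible everywhere. By Lemma \ref{lem:auto} it is an isomorphism of monoidal structures.

Finally, consider a natural isomorphism $\otimes_D\cong\otimes_{D'}$ for admissible $D$ and $D'$. It fixes the cells $(a,\beta)$ and $(\alpha,b)$. Its components at the pairs from $\{\bH,\bV\}$ give bijections $X\cong X'$ and $Y\cong Y'$, and isomorphisms $K\cong K'$ and $L\cong L'$. The latter commute with $\Delta$, so they preserve the generators by Lemma \ref{lem:K}. Also $\nu=\nu'$, since a mixed equation holds in classes (III) and (IV), but not in classes (I) and (II), by \eqref{eq:count}. The resulting isomorphism $D\cong D'$ determines the natural isomorphism on all generators. Conversely, every isomorphism of systems induces a natural isomorphism of the products. This is monoidal by Lemma \ref{lem:auto}.\qed

\section{Applications}\label{sec:applications}

In this final section we determine the braidings, restrict some of the products to 2-categories, and characterize B\"ohm's product among all others.

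\subsection{Braidings}

Denote by $D^{\mathrm{rev}}$ the reversal of $D$, so that $\bA\otimes_{D^{\mathrm{rev}}}\bB=\bB\otimes_D\bA$.

\begin{corollary}\label{cor:braid}
For admissible $D$, the braidings of $\otimes_D$ correspond bijectively to the isomorphisms $D\cong D^{\mathrm{rev}}$. The symmetries correspond to the isomorphisms which are inverse to their own reversal. Exactly six of the 24 structures with $\nu=1$ admit a braiding. It is then unique, and it is a symmetry.
\end{corollary}

\begin{proof}
Any natural isomorphism $\bA\otimes_D\bB\cong\bB\otimes_D\bA$ is the identity when one variable is $\one$. So it satisfies both hexagon conditions, by Lemma \ref{lem:epi}. Now apply the Theorem.

Reversal exchanges lax with oplax, and $X$ with $Y$. So the six systems are those with $|X|=|Y|=1$ in which no type is lax or oplax. Four of them are in class (III) and two are in class (IV). They have no non-trivial automorphisms.
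\end{proof}

\subsection{The category of 2-categories}

\begin{corollary}
Both $\Dbl$ and $\TwoCat$ carry a proper class of pairwise non-isomorphic symmetric closed monoidal structures.
\end{corollary}

\begin{proof}
For a set $S$, let $K_S$ be the type in which $P^+$ and $P^-$ are copies of $S$ and $R$ is empty. The system $D=(K_S,K_S,\emptyset,\emptyset,0)$ is in class (I). Exchanging the two copies of $S$ gives a symmetry by Corollary \ref{cor:braid}.

If $\bA$ and $\bB$ have only identity vertical 1-cells, then so does $\bA\otimes_D\bB$. Hence the structure restricts to $\TwoCat$. The restriction is closed, its internal hom being the horizontal 2-category of $\ih\bB\bC$. The cardinality of $S$ is recovered from the hom-category $K_S$ of $\bH\otimes_D\bH$.
\end{proof}

This answers the question in \cite[Section 3]{BG}. A different further product of 2-categories is proposed in \cite{Taylor}, with a third diagonal 1-cell in the product of $\bH$ with itself. Such a 1-cell cannot occur for a product preserving colimits in each variable, by the proof of Lemma \ref{lem:faces}(b), which applies equally in $\TwoCat$.

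\subsection{The gregarious model structure}

We use the following facts about Campbell's \emph{gregarious} model structure on $\Dbl$; see \cite{Campbell,MSV2}.
\begin{itemize}
\item Its trivial fibrations are the double functors which are surjective on objects, full on both kinds of 1-cells, and fully faithful on squares.
\item Every object is fibrant, and the weak equivalences are fully faithful on squares.
\item It has generating cofibrations and generating trivial cofibrations with cofibrant domains.
\end{itemize}
Write $\otimes_{\mathrm{ps}}$ for B\"ohm's product. By \cite[Section 7]{MSV1}, where the same trivial fibrations are used, the pushout product of two cofibrations with respect to $\otimes_{\mathrm{ps}}$ is a cofibration, and the projections $\bA\otimes_{\mathrm{ps}}\bB\to\bA\times\bB$ are trivial fibrations.

\begin{corollary}
Up to isomorphism, exactly nine biclosed monoidal structures make the gregarious model category monoidal. They are those of class \textup{(III)} in which neither type is strict. B\"ohm's product is the only one among them which admits a braiding.
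\end{corollary}

\begin{proof}
The double categories $\one,\bH,\bV,\bG$ are cofibrant. Factor $\one\sqcup\one\to\one$ as a cofibration into some $\bE$, followed by a trivial fibration. The cofibration picks out two distinct objects $0,1$ of $\bE$. Any two objects of $\bE$ are joined by 1-cells of both directions, and every boundary in $\bE$ has a unique filler.

Assume that $\otimes_D$ makes the model category monoidal. Then $\bH\otimes_D\bH$ is cofibrant. But $\bH\times\bH$ is not, since $\bH\otimes_{\mathrm{ps}}\bH\to\bH\times\bH$ has no section. So $K$ is not strict, and neither is $L$. It remains to exclude $\nu=0$.

The projection $\bG\otimes_D\bE\to\bG$ is a retraction of the trivial cofibration $(-,0)$. So it is fully faithful on squares. Surround $(\tau,1)$ by eight squares, to form a $3\times3$ array with the boundary of $(\tau,0)$. The eight edges joining outer to inner vertices are given by 1-cells of $\bE$ between $0$ and $1$. The eight squares exist by fullness, and they lie over identity squares of $\bG$. By faithfulness the composite of the array is $(\tau,0)$. If $\nu=0$, however, the double functor \eqref{eq:count} counting $(\tau,0)$ takes the value $0$ on this composite. This contradiction shows that $D$ is one of the nine systems.

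Conversely, let $D$ be one of them. As trivial fibrations are fully faithful on squares, being a cofibration depends only on the underlying categories of horizontal and of vertical 1-cells. Taking these categories preserves colimits, and gives the same result for $\otimes_D$ as for $\otimes_{\mathrm{ps}}$. So pushout products of cofibrations are cofibrations.

Next we show that $\bB\otimes_D\bE\cong\bB\otimes_{\mathrm{ps}}\bE$. Let $e$ be a horizontal 1-cell of $\bE$, and choose $e^*$ in the opposite direction. Then $ee^*$ and $e^*e$ are isomorphic to identities through globular squares. By (HG), the squares $k(f,ee^*)$ and $k(f,e^*e)$ are invertible for $k\in P_K$. By \eqref{eq:fun}, one whiskering of $k(f,e)$ by $e^*$ is then a split monomorphism, and the other one is a split epimorphism. Whiskering by an equivalence is fully faithful, so $k(f,e)$ is invertible. The same holds vertically. The inverses satisfy the functoriality and naturality axioms automatically, and the claimed isomorphism follows.

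Hence $\bB\otimes_D\bE\to\bB\times\bE\to\bB$ is a trivial fibration. So $\bB\otimes_D\bE$ is a cylinder object for any cofibrant $\bB$, and symmetrically so is $\bE\otimes_D\bB$. By associativity, tensoring on either side with a cofibrant object preserves homotopies between maps with cofibrant domain. Since all objects are fibrant, it preserves weak equivalences between cofibrant objects. By the two-out-of-three property, the pushout product of a generating cofibration and a generating trivial cofibration, in either order, is a weak equivalence. As the unit is cofibrant, the model category is monoidal.

The last assertion follows from Corollary \ref{cor:braid}.
\end{proof}

\end{document}
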